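\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Radial Gibbs dynamics on the ball]{RADIAL GIBBS DYNAMICS ON THE BALL BY AN $L^2$ ESTIMATE\\ \ \\DYNAMIQUE DE GIBBS RADIALE SUR LA BOULE PAR UNE ESTIMATION $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bourgain and Bulut that the Galerkin approximations of the radial cubic Schr\"odinger equation on the ball of $\R^3$, with Gaussian data, converge in the mean on every bounded time interval. Invariance of the Gibbs measure gives the solutions the modulus of continuity of Brownian motion, and solutions with this modulus satisfy a deterministic $L^2$ stability estimate. Their results for the disc and for the wave equation follow from the same a priori bound.
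\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Bourgain et Bulut sur la convergence en moyenne des approximations de Galerkin de l'\'equation de Schr\"odinger cubique radiale dans la boule de $\R^3$. La m\^eme borne a priori permet de traiter le disque et l'\'equation des ondes.
\end{abstract}

\section*{Version fran\c caise abr\'eg\'ee}

L'invariance de la mesure de Gibbs ne sert qu'une fois: elle montre que $|x|u^N$ poss\`ede le module de continuit\'e de L\'evy. Dans l'identit\'e $L^2$ pour la diff\'erence de deux solutions, le potentiel r\'eel dispara\^\i t. Les fr\'equences temporelles \'etant essentiellement positives, le terme restant est une forme de Hankel, qui ne co\^ute qu'un logarithme. On conclut par l'argument de Yudovich.

\section{The truncated equations and their Gibbs measures}

Let $B$ be the unit ball of $\R^d$, $d\in\{2,3\}$, and put $r=|x|$, $\gamma=\frac{d-1}2$. Let $e_n$ be the normalized radial Dirichlet eigenfunctions, with eigenvalues $z_n^2$. For $d=3$ we have $z_n=\pi n$ and $e_n=\sin(\pi nr)/(\sqrt{2\pi}\,r)$. For $d=2$ we have $e_n=c_nJ_0(z_nr)$, with $c_n\sim\sqrt n$ and $\pi n>z_n=\pi(n-\frac14)+O(\frac1n)$. In both cases
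\begin{equation}\label{eig}
|e_n(r)|\lesssim (r+1/n)^{-\gamma},\qquad |e_n'(r)|\lesssim n^2.
\end{equation}
For $u=\sum u_ne_n$ write $\|u\|_{H^s}^2=\sum z_n^{2s}|u_n|^2$ and $P_Nu=\sum_{n\le N}u_ne_n$. The truncated Schr\"odinger (NLS) and wave (NLW) equations, for $u=P_Nu$, are
\begin{align}
iu_t&=-\Delta u+P_N(|u|^\alpha u),\label{nls}\\
iu_t&=\sqrt{-\Delta}\,u+P_N(\sqrt{-\Delta})^{-1}(|\Re u|^\alpha\Re u).\label{nlw}
\end{align}
We assume $\alpha>0$, and $\alpha<4$ if $d=3$. Set $U(u)=\frac2{\alpha+2}\int_B|u|^{\alpha+2}$, with $\Re u$ in place of $u$ for \eqref{nlw}. Both flows preserve Lebesgue measure and $H=\|\nabla u\|_2^2+U(u)$. They are therefore global and preserve the Gibbs measure $e^{-H}\prod_{n\le N}d^2u_n$.

Let $g_n$ be independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$. We denote by $u^N$ the solution with data $P_N\phi$, where
\begin{equation}\label{data}
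\phi=\sum_{n\ge1}\frac{g_n(\omega)}{z_n}e_n .
\end{equation}
With $U_N=U(P_N\phi)\ge0$, invariance gives, for all $t$ and all measurable $\Psi\ge0$,
\begin{equation}\label{inv}
\E\big[e^{-U_N}\Psi(u^N(t))\big]=\E\big[e^{-U_N}\Psi(P_N\phi)\big]\le\E\,\Psi(P_N\phi).
\end{equation}
By \eqref{eig}, the Gaussian $P_N\phi(r)$ has variance $O(1/r)$ if $d=3$ and $O(\log(e/r))$ if $d=2$. Minkowski's inequality then shows that each moment of $U_N$ is bounded uniformly in $N$.

\section{Statement of the results}

We say that $u^N$ \emph{converges in the mean} if it converges in $L^p(d\omega;C([-T,T];H^s))$ for all $p<\infty$, $T<\infty$ and $s<\frac12$. The following theorems were announced by Bourgain and Bulut in \cite{BB}, and we keep their numbering. Our main object is the third and hardest one, which is proved in full in Section 3. The other two are proved in Section 4.

\begin{theorem}[$3D$ NLW]\label{T1}
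For $d=3$ and $0<\alpha<4$, the solutions $u^N$ of \eqref{nlw} converge in the mean. Almost surely, for all $T<\infty$ and $s<\min(\frac{5-\alpha}2,\frac32)$,
\begin{equation}\label{smooth}
\sup_N\sup_{|t|\le T}\|u^N(t)-e^{-it\sqrt{-\Delta}}P_N\phi\|_{H^s}<\infty .
\end{equation}
\end{theorem}

For $\alpha<3$ the dynamics is due to Burq and Tzvetkov \cite{BT}, and the full range is treated in \cite{BB1}. The condition $s<\frac32$ does not appear in \cite{BB}. It matters only for $\alpha<2$, and our closing remark shows that it is then necessary.

\begin{theorem}[$2D$ NLS]\label{T2}
For $d=2$ and any real $\alpha>0$, the solutions $u^N$ of \eqref{nls} converge in the mean.
\end{theorem}

See Tzvetkov \cite{T} for $\alpha<4$, and \cite{BB2} and Forlano--Wang \cite{FW} for even $\alpha$. In \cite{BB} the data have $\pi n$ in place of $z_n$. That law has a density with respect to the law of \eqref{data}, whose second moment is $\prod a_n^2/(2a_n-1)<\infty$, where $a_n=(\pi n/z_n)^2=1+O(\frac1n)$. By Cauchy--Schwarz the theorem holds for those data as well.

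\begin{theorem}[$3D$ NLS]\label{T3}
For $d=3$ and $\alpha=2$, the solutions $u^N$ of \eqref{nls} converge in the mean. Almost surely, the limit is the only solution of the untruncated equation with data $\phi$ for which the norm \eqref{norm} below is finite.
\end{theorem}

The proof of Bourgain and Bulut, given in detail in \cite{BB3}, uses $X^{s,b}$ spaces and a variant of them, lattice point counts, and multilinear Gaussian estimates in several frequency regions. That later paper also obtains almost sure convergence of the whole sequence, which is not part of the statement in \cite{BB} and which we do not reprove. Burq, Camps, Sun and Tzvetkov \cite{BCST} recently constructed local solutions for rougher data, using gauge transformations and random averaging operators.

None of these tools is needed here. From \cite{BB,BB3} we keep the plan of drawing a priori bounds from invariance and then tolerating a logarithmic loss, as well as the use of norms in which time is integrated first. The resonant potential responsible for their logarithm is real, a fact exploited in \cite{BCST}. We use instead that the entire coefficient of the difference $w$ of two solutions is real, so that it drops out of the $L^2$ identity. The new step is to treat the remaining term, which contains $\bar w^2$, as a Hankel form in the time variable. The conclusion is Yudovich's argument \cite{Y}, whose use for NLS goes back to Vladimirov \cite{V}.

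\section{Proof of Theorem \ref{T3}}

The symmetry $u(t)\mapsto\bar u(-t)$ lets us work on $[0,T]$. Constants may depend on $T$. Put
\[
v=r^\gamma u=\sum v_n\vp_n,
\]
where $\vp_n$ is $r^\gamma e_n$ normalized in $L^2(0,1)$. Projections act on $v$ through this basis. For $d=3$ we have $\vp_n=\sqrt2\sin\pi nr$.

\subsection*{The a priori bound}
This subsection applies to all three models. L\'evy's modulus $L(h)=\sqrt{h\log(e+1/h)}$ satisfies, for $h,k>0$,
\begin{equation}\label{L}
L(hk)\le\sqrt2\,L(h)L(k),\qquad\sum_{K=1,2,4,\dots}L(1/K)\min(1,Kh)\lesssim L(h).
\end{equation}
The second inequality follows from the first on writing $1/K=h\cdot(Kh)^{-1}$. For integers $1\le K\le K'<2K$ let $Q_{K,K'}=P_{K'}-P_{K-1}$ and $Q_K=Q_{K,2K-1}$. Define
\begin{equation}\label{norm}
\|u\|_*=\|v\|_*=\sup_{K\le K'<2K}\ \sup_{t\in[0,T],\ r\in[0,1]}\frac{(r+1/K)^\gamma\,|Q_{K,K'}u(t,r)|}{L(1/K)} .
\end{equation}
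Thus
\begin{equation}\label{block}
|Q_Kv|\le\|u\|_*\,L(1/K)\min(1,Kr)^\gamma .
\end{equation}
Summing over $K=2^j$ and over $K=2^j(N+1)$ respectively, we get
\begin{equation}\label{tail}
\|u(t)\|_{H^s}\lesssim\|u\|_*,\qquad |v-P_Nv|\lesssim\|u\|_*\,r^a(N+1)^{-c}
\end{equation}
for $s<\frac12$, $N\ge0$, and $a,c\ge0$ with $a+c<\frac12$.

The next lemma is the only use of invariance. It passes from an exponential moment to a supremum, in the spirit of \cite{GRR}.

\begin{lemma}\label{apriori}
$\sup_N\E\|u^N\|_*^p<\infty$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Let $X=K^{1/2}(r+1/K)^\gamma Q_{K,K'}u^N$ and $\Phi=\Phi_{K,K'}=e^{c|X|^2}$. The fundamental theorem of calculus in each variable gives
\begin{align*}
\sup_{t,r}\Phi&\lesssim\int_0^T\!\!\int_0^1\big(\Phi+|\Phi_t|+|\Phi_r|+|\Phi_{tr}|\big)\,dr\,dt\\
&\lesssim\int_0^T\!\!\int_0^1e^{2c|X|^2}\big(1+|X_t|+|X_r|+|X_{tr}|\big)^2\,dr\,dt .
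\end{align*}
By the equation, the last integrand is a function of $r$ and $u^N(t)$ alone, so \eqref{inv} applies to it. At $t=0$, $X$ is a centered Gaussian of variance $O(1)$ by \eqref{eig}. Hence $\E e^{4c|X|^2}\lesssim1$ for a small fixed $c>0$. The equation also gives $|\dot u_n|\lesssim n^2|u_n|+n(1+U(u))$. So at $t=0$ the three derivatives of $X$ are $O(K^5)$ in $L^4(d\omega)$. By Cauchy--Schwarz, $\E[e^{-U_N}\sup\Phi]\lesssim K^{10}$, and therefore
\[
Z=\sum_{K\ge1}\ \sum_{K\le K'<2K}K^{-13}\sup_{t,r}\Phi_{K,K'}\quad\text{satisfies}\quad\E[e^{-U_N}Z]\lesssim1 .
\]
Now $c|X|^2\le13\log K+\log Z$, while $KL(1/K)^2=\log(e+K)$. Hence
\[
\|u^N\|_*^2\lesssim1+U_N+\log(1+e^{-U_N}Z),
\]
and each moment of the right side is bounded in $N$.
\end{proof}

\subsection*{Two linear estimates}
We write $\hat f(\lambda)=\int f(\tau)e^{i\lambda\tau}d\tau$ for the Fourier transform in time. With this sign, free Schr\"odinger waves have positive frequencies. The first estimate is a classical type of bound for Hankel forms with a smooth symbol (cf.\ \cite{JPR}), proved by Calder\'on's reproducing formula.

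\begin{lemma}\label{hankel}
Let $f\in L^2(\R)$, with $\hat f$ supported in a compact subset of $(0,\infty)$. Let $q$ be bounded, with $|q(\tau)-q(\tau')|\le L(|\tau-\tau'|^{1/2})$. Then
\[
\Big|\int qf^2\,d\tau\Big|\lesssim\int_0^\infty L(\lambda^{-1/2})|\hat f(\lambda)|^2d\lambda .
\]
\end{lemma}

\begin{proof}
Fix $\psi$ with $\hat\psi\in C_c^\infty(0,\infty)$ and $\int_0^\infty\hat\psi(y)e^{-y}\frac{dy}y=1$, and put $\psi_y=y^{-1}\psi(\cdot/y)$. Define $f_y$ by $\hat f_y=e^{-y\lambda}\hat f$. The transform of $(f_y)^2$ is $e^{-y\lambda}\widehat{f^2}$, so
\[
f^2=\int_0^\infty\psi_y*(f_y)^2\,\frac{dy}y ,
\]
where only a compact range of $y$ contributes. Since $\int\psi=0$, \eqref{L} gives $|\int q(\tau+y\sigma)\psi(\sigma)d\sigma|\lesssim L(\sqrt y)$. Hence $|\int qf^2|\lesssim\int_0^\infty L(\sqrt y)\|f_y\|_2^2\frac{dy}y$. Apply Plancherel, and note that $\int_0^\infty L(\sqrt y)e^{-2y\lambda}\frac{dy}y\lesssim L(\lambda^{-1/2})$ by \eqref{L}.
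\end{proof}

From now on in this section $d=3$. The second estimate is a form of the one-dimensional $L^\infty_rL^2_t$ smoothing effect (cf.\ \cite{KPV}). It says that near the origin the $n$-th mode of a solution may be restricted to time frequencies in
\[
J_n=\big[\pi^2(n-\tfrac12)^2,\ \pi^2(n+\tfrac12)^2\big).
\]

\begin{lemma}\label{split}
Let $w=P_Nw$ solve $iw_\tau+w_{rr}=P_NG$ on $[0,t]$, where $G\in L^1_rL^2_\tau$. Extend $w$ and $G$ by zero to $\tau\in\R$, and define $f$ by
\[
\hat f(\lambda,r)=\sum_{n\le N}1_{J_n}(\lambda)\,\hat w_n(\lambda)\,\vp_n(r).
\]
Then, for every $r$ and with absolute constants,
\begin{align*}
\|f(\cdot,r)\|_{L^2(\R)}&\lesssim S,& S&=\|w\|_{L^2([0,t]\times[0,1])},\\
\|(w-f)(\cdot,r)\|_{L^2(\R)}&\lesssim r^{1/6}\Theta,&\Theta&=\|w(0)\|_2+\|w(t)\|_2+\int_0^1x^{1/6}\|G(\cdot,x)\|_{L^2}\,dx .
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows from Plancherel, since the $J_n$ are disjoint. For the second, let $k_n(\lambda)=|\lambda-\pi^2n^2|^{-1}$ off $J_n$ and $k_n=0$ on $J_n$. With $\mu=\pi^{-1}\sqrt{\max(\lambda,0)}$ we have $k_n\lesssim n^{-1}(1+|n-\mu|)^{-1}$. Hence
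\begin{equation}\label{k}
\sum_nn^{1/3}k_n\lesssim\sum_nk_n^{2/3}\lesssim1,\qquad\int k_n^{4/3}d\lambda\lesssim n^{-1/3}.
\end{equation}
For $n\le N$, integration by parts gives
\[
(\lambda-\pi^2n^2)\hat w_n=\int_0^1\hat G(\lambda,x)\vp_n(x)dx+iw_n(0)-ie^{i\lambda t}w_n(t).
\]
Put $b_n=|w_n(0)|+|w_n(t)|$. As $|\vp_n(r)|\lesssim(nr)^{1/6}$,
\[
r^{-1/6}|(\hat w-\hat f)(\lambda,r)|\lesssim\sum_nn^{1/3}k_n\int_0^1x^{1/6}|\hat G(\lambda,x)|dx+\sum_nn^{1/6}k_nb_n .
\]
The square of the last sum is at most $(\sum k_n^{2/3})(\sum n^{1/3}k_n^{4/3}b_n^2)$. Take the $L^2_\lambda$ norm and use \eqref{k}.
\end{proof}

\subsection*{Stability}
For $\alpha=2$, equation \eqref{nls} reads
\begin{equation}\label{veq}
iv_t+v_{rr}=P_NF(v),\qquad F(v)=r^{-2}|v|^2v .
\end{equation}
If $v\in C([0,T];L^2)$ and $\|v\|_*<\infty$, then by \eqref{L} and \eqref{block}, $v$ is continuous and $|v|\lesssim\|v\|_*L(r)$. In particular $F(v)\in L^1_rL^\infty_t$. So \eqref{veq} makes sense for such $v$, coefficient by coefficient, also when $N=\infty$. This is the untruncated equation.

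\begin{proposition}\label{stab}
Let $v,\tilde v$ solve \eqref{veq} with truncations $N_1,N_2\le\infty$, and suppose that $\|v\|_*,\|\tilde v\|_*\le A$. There are $C,\kappa>0$, depending only on $A$ and $T$, such that for every positive integer $N\le\min(N_1,N_2)$
\[
\sup_{0\le t\le T}\|v(t)-\tilde v(t)\|_2\le C\big(\|v(0)-\tilde v(0)\|_2+N^{-1}\big)^\kappa .
\]
\end{proposition}

\begin{proof}
Constants may now depend on $A$.

\emph{Step 1: regularity in time.} By the equation, \eqref{block} and Bernstein's inequality for trigonometric polynomials,
\[
|\partial_tQ_Kv|\lesssim K^2L(1/K)+K\|F(v)\|_{L^1_r}\lesssim K^2L(1/K).
\]
So $|v(\tau+h,r)-v(\tau,r)|\lesssim\sum_{K=2^j}L(1/K)\min(1,K^2h)\lesssim L(\sqrt h)$ by \eqref{L}. The same holds for $\tilde v$. Let $q=v\tilde v$, extended to $\tau\in\R$ by its values at $0$ and $T$. Then
\begin{equation}\label{q}
|q|\lesssim L(r)^2,\qquad|q(\tau,r)-q(\tau',r)|\lesssim L(r)L(|\tau-\tau'|^{1/2}).
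\end{equation}

\emph{Step 2: the $L^2$ identity.} Put
\[
w=P_N(v-\tilde v),\qquad y(t)=\|w(t)\|_2^2,\qquad\ve=N^{-1/8},\qquad V(r)=r^{-2}L(r)^2 .
\]
Then $iw_t+w_{rr}=P_NG$ with $G=F(v)-F(\tilde v)$. The identity
$|a|^2a-|b|^2b=(|a|^2+|b|^2)(a-b)+ab\,\overline{(a-b)}$ gives
\[
G=r^{-2}(|v|^2+|\tilde v|^2)\,w+r^{-2}q\,\bar w+\mathcal E,
\]
where $\mathcal E$ collects the terms containing $(1-P_N)(v-\tilde v)$. By \eqref{tail}, $|w|\lesssim1$ and $|\mathcal E|\lesssim\ve r^{1/4}V(r)$. Note that $r^\theta V$ is integrable for every $\theta>0$. In $y'=2\Im\int G\bar w\,dr$ the first term of $G$ contributes nothing. Hence, for a fixed $t\le T$,
\begin{equation}\label{energy}
y(t)\le y(0)+C\ve+2\int_0^1\Big|\int_0^t\bar q\,w^2d\tau\Big|\frac{dr}{r^2}.
\end{equation}

\emph{Step 3: passage to positive frequencies.} Take $f,S,\Theta$ from Lemma \ref{split}. For $0<\rho<1$ let $\delta=\int_0^\rho r^{1/6}V\,dr$, which tends to $0$ with $\rho$. Only constants written $C_\rho$ depend on $\rho$. We insert $|G|\lesssim V|w|+|\mathcal E|$ in the definition of $\Theta$. For $r>\rho$ we use Cauchy--Schwarz, and for $r<\rho$ the bound $\|w(\cdot,r)\|_{L^2}\lesssim S+\Theta$ from the lemma. This gives
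\[
\Theta\le y(0)^{1/2}+y(t)^{1/2}+C\ve+C_\rho S+C\delta\,\Theta .
\]
Since $\Theta<\infty$, for all small $\rho$ we have
\begin{equation}\label{theta}
\Theta^2\le C\big(y(0)+y(t)+\ve\big)+C_\rho S^2 .
\end{equation}
In \eqref{energy}, the region $r>\rho$ contributes at most $C_\rho S^2$. For $r<\rho$ we replace $w^2$ by $f^2$, using $\|(w^2-f^2)(\cdot,r)\|_{L^1(\R)}\lesssim r^{1/6}(\Theta^2+S^2)$. Thus
\begin{equation}\label{energy2}
y(t)\le y(0)+C\ve+C_\rho S^2+C\delta\,\Theta^2+2\int_0^1\Big|\int_\R\bar qf^2d\tau\Big|\frac{dr}{r^2}.
\end{equation}

\emph{Step 4: the Hankel form.} By \eqref{q} and Lemma \ref{hankel}, the last term is at most
\[
C\sum_nL(1/n)\int_0^1\frac{L(r)\sin^2\pi nr}{r^2}\,dr\int_0^t|w_n|^2d\tau .
\]
By \eqref{L} and the substitution $x=nr$, the integral in $r$ is at most
\[
\sqrt2\,nL(1/n)\int_0^\infty\frac{L(x)\sin^2\pi x}{x^2}dx\lesssim nL(1/n).
\]
The total weight of the $n$-th mode is therefore $nL(1/n)^2=\log(e+n)$. Now insert \eqref{theta} in \eqref{energy2}, and fix $\rho=\rho(A,T)$ so that $y(t)$ has coefficient at most $\frac12$ on the right. We obtain, for all $t\le T$,
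\begin{equation}\label{osgood}
y(t)\le Y(t):=C\big(y(0)+\ve\big)+C\int_0^t\sum_n\log(e+n)|w_n(\tau)|^2d\tau .
\end{equation}

\emph{Step 5: Yudovich's argument.} By \eqref{tail}, $\sum n^{1/2}\log(e+n)|w_n|^2\lesssim1$. In particular $eY\le C_0$ for some $C_0=C_0(A,T)$. Splitting the sum in \eqref{osgood} at $n=Y^{-2}$ gives
\[
Y'\lesssim y\log(e+Y^{-2})+Y\lesssim Y\log(C_0/Y).
\]
So $(\log\log(C_0/Y))'\ge-C$, and $Y(t)/C_0\le(Y(0)/C_0)^{\exp(-CT)}$. Since $\|v-\tilde v-w\|_2\lesssim\ve$, the proposition follows.
\end{proof}

\subsection*{End of the proof}
Let $M\ge N$, $0\le s<s'<\frac12$ and $R=\max(\|u^N\|_*,\|u^M\|_*)$. On the event $R\le A$, the data differ by $O(AN^{-1/4})$ in $L^2$, by \eqref{tail}. There we apply Proposition \ref{stab} and interpolate with the $H^{s'}$ bound in \eqref{tail}. On the event $R>A$ we use $\|u^N-u^M\|^p_{H^s}\lesssim R^{p+1}/A$ and Lemma \ref{apriori}. Together these give
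\[
\E\sup_{0\le t\le T}\|u^N(t)-u^M(t)\|_{H^s}^p\le C_AN^{-\kappa_A}+C/A,\qquad\kappa_A>0,
\]
with $C$ independent of $A$. Letting $N\to\infty$ and then $A\to\infty$ proves convergence in the mean.

Let $u$ be the limit. A subsequence converges almost surely in $C([0,T];L^2)$. By Lemma \ref{apriori} and Fatou's lemma, for almost every $\omega$ it has a further subsequence along which $\|u^N\|_*$ is bounded. Hence $\|u\|_*<\infty$, and by \eqref{tail}, $v^N\to v$ uniformly along that subsequence. Dominated convergence in the integrated equation for each coefficient shows that $v$ solves the untruncated equation. Uniqueness is Proposition \ref{stab} with $N_1=N_2=\infty$ and $N\to\infty$. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

In these two cases no cancellation is needed. Both equations have the form
\begin{equation}\label{gen}
i\dot v_n=\lambda_nv_n+m_n\int_0^1F(v)\vp_n\,dr,\qquad n\le N.
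\end{equation}
On the disc, $\lambda_n=z_n^2$, $m_n=1$ and $F(v)=r^{-\alpha/2}|v|^\alpha v$. For the wave equation, $\lambda_n=\pi n$, $m_n=1/(\pi n)$ and $F(v)=r^{-\alpha}|\Re v|^\alpha\Re v$. As the $\lambda_n$ are uniformly separated, we have the Bessel--Ingham inequality \cite{I}
\begin{equation}\label{bessel}
\sum_n\Big|\int_0^Tg(\tau)e^{i\lambda_n\tau}d\tau\Big|^2\lesssim\int_0^T|g|^2d\tau .
\end{equation}
Given $0<a<\frac12$, put $\nu=\alpha(\gamma-a)$ and $c=\frac12(\frac12-a)$. Let $b=0$ on the disc and $b=a$ for the wave equation, so that $|\vp_n(r)|\lesssim(nr)^b$ and $m_nn^b\lesssim1$. We take $a$ so close to $\frac12$ that $r^{2b-\nu}$ is integrable on $(0,1)$. For the wave equation this is possible because $\alpha<4$.

\begin{lemma}\label{sub}
Let $v,\tilde v$ solve \eqref{gen} with truncations $N<\infty$ and $M\in[N,\infty]$, and let $v(0)=P_N\tilde v(0)$. Suppose that $\|\tilde v\|_*\le A$, and that $|v|\le Ar^a$ on $[0,t]$ for some $t\le T$. Then $\|v-\tilde v\|_2\le C(A,T)N^{-c}$ on $[0,t]$.
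\end{lemma}

\begin{proof}
Let $w=v-P_N\tilde v$ and $G=1_{[0,t]}(F(v)-F(\tilde v))$. By \eqref{tail},
\[
|G|\lesssim r^{-\nu}(|w|+r^bN^{-c}).
\]
For $\sigma\ge1$, let $\|\cdot\|_\sigma$ be the norm of $L^2([0,t],e^{-2\sigma\tau}d\tau)$, and put $\Gamma=\int_0^1r^b\|G(\cdot,r)\|_\sigma dr<\infty$. Since $w(0)=0$, Duhamel's formula and Plancherel give
\[
\|w(\cdot,r)\|_\sigma\lesssim\eta(\sigma)\,r^b\,\Gamma,\qquad\eta(\sigma)=\sup_\lambda\sum_n\frac{m_nn^{2b}}{|\lambda-\lambda_n+i\sigma|}.
\]
On the disc, $\eta(\sigma)\le\sigma^{-1/3}\sup_\lambda\sum_n|\lambda-z_n^2+i|^{-2/3}\lesssim\sigma^{-1/3}$. For the wave equation, H\"older's inequality gives $\eta(\sigma)\lesssim\sigma^{-1/p}$ for any finite $p>1/(1-2a)$. Now $\Gamma\lesssim\eta(\sigma)\Gamma+N^{-c}$, so $\Gamma\lesssim N^{-c}$ for a large fixed $\sigma$. Finally, Duhamel's formula, Minkowski's inequality and \eqref{bessel} give $\|w(\tau)\|_2\lesssim e^{\sigma T}\Gamma$ for $\tau\le t$. The term $\tilde v-P_N\tilde v$ is bounded by \eqref{tail}.
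\end{proof}

With this lemma in place of Proposition \ref{stab}, the end of Section 3 gives convergence in the mean in both theorems. It also shows that almost surely the limit $v$ satisfies $\|v\|_*<\infty$ and solves \eqref{gen} with $N=\infty$. It remains to prove \eqref{smooth}.

We first show that almost surely
\begin{equation}\label{holder}
\sup_N\sup_{0\le t\le T}\|v^N(t)\|_{C^a[0,1]}<\infty .
\end{equation}
Lemma \ref{apriori} and Borel--Cantelli give $\|v^N\|_*\le C_\omega N^{c^2/2}$. By Bernstein's inequality, \eqref{block} and the bound $\|Q_Kg\|_\infty\lesssim K^{1/2}\|g\|_2$,
\[
\|g(t)\|_{C^a}\lesssim\sum_{K=2^j}K^a\|Q_Kg(t)\|_\infty\lesssim\|g(t)\|_2^{c}\,\|g\|_*^{1-c}.
\]
So $\|v^N(t)-v(t)\|_{C^a}$ is continuous in $t$, and it is $O_\omega(N^{-c^2/2})$ at $t=0$. As long as it stays at most $1$, Lemma \ref{sub} applies with $\tilde v$ the limit and $A$ independent of $N$, and shows that it is still $O_\omega(N^{-c^2/2})$. For large $N$ it therefore never reaches $1$, and \eqref{holder} follows.

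Fix such an $\omega$ and write $F=F(v^N)$. By \eqref{holder}, uniformly in $N$ and $\tau$,
\[
|F|\lesssim r^{a-\nu},\qquad|F(\tau,r+h)-F(\tau,r)|\lesssim h^ar^{-\nu}\quad(h\le r\le1-h).
\]
Let $D^N$ be $v^N$ minus its free evolution. Its $n$-th coefficient has modulus $\frac1{\pi n}|\int_0^t\int_0^1e^{i\pi n\tau}F\vp_n\,dr\,d\tau|$. For $K\le n<2K$ take $h=1/(2K)$, and let $F^h=1_{[h,1]}F$, as a function of $r\in\R$. On $r<h$ we use $|\vp_n|\lesssim Kr$. On $r\ge h$ we expand $\vp_n$ in $e^{\pm i\pi nr}$. Replacing $F^h$ by $F^h(\cdot+h)-F^h$ multiplies the resulting integrals by $e^{\mp i\pi nh}-1$, which has modulus at least $\sqrt2$. So \eqref{bessel} and Minkowski's inequality give
\begin{align*}
K\|Q_KD^N(t)\|_2&\lesssim K\int_0^hr^{1+a-\nu}dr+\int_\R\sup_\tau|F^h(\tau,r+h)-F^h(\tau,r)|\,dr\\
&\lesssim h^{1+a-\nu}+h+h^a\int_h^1r^{-\nu}dr\lesssim h^{\min(1+a-\nu,\,a)}\log(e/h).
\end{align*}
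This proves \eqref{smooth} for $s<1+\min(1+a-\nu,a)$. The bound tends to $\min(\frac{5-\alpha}2,\frac32)$ as $a\to\frac12$. Taking sequences $a\to\frac12$ and $T\to\infty$ completes the proof. \qed

\noindent{\bf Remark.}
For $0<\alpha<2$ and $0<t<\frac1{10}$, the norms in \eqref{smooth} with $s=\frac32$ are almost surely unbounded in $N$. To see this, let $D=\lim D^N$ and $W=\Re v$. Then $W_{tt}-W_{rr}=-F(v)$ and
\[
W=\beta(t+r)-\beta(t-r)+\Re D,
\]
where $\beta$ is a periodic Brownian bridge, up to scaling and an additive constant. Take $x\in[\frac25,\frac35]$. By d'Alembert's formula, $\Re D$ is $C^1$ near the segment $\{(\tau,x-\tau):0\le\tau\le t\}$, and
\[
I(x):=\int_0^tF(v)(\tau,x-\tau)\,d\tau=-(\partial_t+\partial_r)\Re D(t,x-t).
\]
Translating the segment by $(\frac h2,\frac h2)$ changes $W$ by $\beta(x+h)-\beta(x)+O(h)$. Hence, uniformly in $x$,
\[
I(x+h)-I(x)=\big(k(x)+o(1)\big)\big(\beta(x+h)-\beta(x)\big)+O(h),
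\]
where $k(x)=(\alpha+1)\int_0^t(x-\tau)^{-\alpha}|W(\tau,x-\tau)|^\alpha d\tau$. The function $k$ is continuous, and it is positive because $\beta$ is nowhere differentiable. A uniform $H^{3/2}$ bound would put $I$ locally in $H^{1/2}$. It would follow that $\int_{2/5}^{3/5}|\beta(x+h)-\beta(x)|^2dx=o(h)$, which is almost surely false for a Brownian path.

\begin{thebibliography}{BCST}

\bibitem[BB]{BB} J. Bourgain, A. Bulut, \emph{Gibbs measure evolution in radial nonlinear wave and Schr\"odinger equations on the ball}, C. R. Math. Acad. Sci. Paris 350 (2012); arXiv:1205.1187.

\bibitem[BB1]{BB1} J. Bourgain, A. Bulut, \emph{Invariant Gibbs measure evolution for the radial nonlinear wave equation on the 3d ball}, J. Funct. Anal. 266 (2014); arXiv:1304.1477.

\bibitem[BB2]{BB2} J. Bourgain, A. Bulut, \emph{Almost sure global well posedness for the radial nonlinear Schr\"odinger equation on the unit ball I: the 2D case}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 1267--1288.

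\bibitem[BB3]{BB3} J. Bourgain, A. Bulut, \emph{Almost sure global well-posedness for the radial nonlinear Schr\"odinger equation on the unit ball II: the 3d case}, J. Eur. Math. Soc. 16 (2014), 1289--1325.

\bibitem[BCST]{BCST} N. Burq, N. Camps, C. Sun, N. Tzvetkov, \emph{Beyond the probabilistic scaling for NLS on the ball}, arXiv:2606.07010.

\bibitem[BT]{BT} N. Burq, N. Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations II: a global existence result}, Invent. Math. 173 (2008), 477--496.

\bibitem[FW]{FW} J. Forlano, Y. Wang, \emph{Invariant Gibbs dynamics for the nonlinear Schr\"odinger equations on the disc}, arXiv:2509.14861.

\bibitem[GRR]{GRR} A. Garsia, E. Rodemich, H. Rumsey, \emph{A real variable lemma and the continuity of paths of some Gaussian processes}, Indiana Univ. Math. J. 20 (1970), 565--578.

\bibitem[I]{I} A. E. Ingham, \emph{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. 41 (1936), 367--379.

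\bibitem[JPR]{JPR} S. Janson, J. Peetre, R. Rochberg, \emph{Hankel forms and the Fock space}, Rev. Mat. Iberoamericana 3 (1987), 61--138.

\bibitem[KPV]{KPV} C. Kenig, G. Ponce, L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem[T]{T} N. Tzvetkov, \emph{Invariant measures for the defocusing nonlinear Schr\"odinger equation}, Ann. Inst. Fourier 58 (2008), 2543--2604.

\bibitem[V]{V} M. V. Vladimirov, \emph{On the solvability of a mixed problem for a nonlinear equation of Schr\"odinger type}, Dokl. Akad. Nauk SSSR 275 (1984), 780--783.

\bibitem[Y]{Y} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.

\end{thebibliography}
\end{document}
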